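\documentclass[10pt, twoside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Var}{\mathcal V}
\newcommand{\gammasep}{{\gamma}_{\operatorname{sep}}}
\newcommand{\alphasep}{{\alpha}_{\operatorname{sep}}}
\newcommand{\Varsep}{{\mathcal V}_{\operatorname{sep}}}
\newcommand{\upto}{,\ldots ,}
\newcommand{\mmax}{\mathfrak{m}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\characteristic}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{introA}{Theorem \ref{TheoremEquations}}
\newtheorem*{introB}{Theorem \ref{TheoremSeparating}}
\newtheorem*{introC}{Corollary \ref{CorollaryMultisymmetric}}
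\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Minimal Number of Separating Vector Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G \subseteq \GL(V)$ be a finite group whose invariant ring is a polynomial ring, and put $n = \dim V$. We ask how many invariants are needed to separate the orbits of $G$ on $d$ copies of $V$.

In every characteristic we prove that the separating variety of $V^d$ can be defined by $n + (d-1)(2n - \dim V^G)$ equations and by no fewer. In characteristic two we prove that the same number is the minimal size of a separating set, provided that it is at least $\frac32(dn+1)$. The upper bounds are special cases of bounds for arbitrary finite groups.

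In particular, over an algebraically closed field of characteristic two, exactly $2nd-n-d+1$ multisymmetric polynomials are needed to separate multisets of $n$ points in $d$-space if $(n-2)(d-2) \geq 5$. For the other values of $n$ and $d$ the formula is off by at most three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field and let $X$ be a finite-dimensional representation of a finite group $G$ over $K$. The polynomials in the invariant ring $K[X]^G$ distinguish any two orbits, but far fewer invariants are needed for this than for generating the ring. Following Derksen and Kemper \cite{DK}, a set of invariants that distinguishes any two orbits is called \emph{separating}. We write $\gammasep(X)$ for the least size of such a set. A projection argument gives $\gammasep(X) \leq 2 \dim X + 1$ (see \cite[Proposition 5.1.1]{DufThesis}).

Lower bounds come from the \emph{separating variety}
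\[ \Varsep = \{ (x,\, \sigma x) \mid x \in X,\ \sigma \in G \} \subseteq X \times X. \]
Let $\alphasep(X)$ be its arithmetic rank, that is, the least number of polynomials on $X \times X$ with common zero set $\Varsep$. If $f_1 \upto f_m$ is separating, then the polynomials $f_i(x) - f_i(y)$ define $\Varsep$. Hence
\[ \alphasep(X) \leq \gammasep(X). \]
Dufresne \cite{Duf} used this inequality to show that $\gammasep(X) = \dim X$ is possible only for reflection groups. Dufresne and Jeffries \cite{DJ} showed that $\gammasep(X) = \dim X + k - 1$ is possible only for $k$-reflection groups, and Reimers \cite{Rei} carried both results over to actions on affine varieties. In the opposite direction, separating sets of minimal size have been written down for certain representations, notably of cyclic groups (see \cite{DufThesis} and \cite[Section 5]{DJ}).

The classical test case is that of \emph{vector invariants}. Here $X = V^d$ is a sum of $d$ copies of a representation $V$ for which $K[V]^G$ is a polynomial ring. For the symmetric group $S_n$ and $V = K^n$ the orbits are the multisets of $n$ points in $K^d$, and the invariants are the multisymmetric polynomials. Separating sets of vector invariants are constructed in \cite{Dom, DKW, LR, Rei2}, but their least size has remained unknown. For $S_n$ the bounds recorded in \cite{Rei2} are
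\[ (n+1)d - 1 \ \leq\ \gammasep(V^d) \ \leq\ 2nd+1. \]
The upper bound drops by $d$ if the trivial subrepresentation splits off, and for $n = 3$ Dufresne and Jeffries \cite[Section 4]{DJ} raised the lower bound to $5d-2$. We consider the following two questions.
\begin{enumerate}
\item[(Q1)] What is $\alphasep(V^d)$? In other words, what is the best lower bound that can be obtained by counting equations of $\Varsep$?
\item[(Q2)] Is there a separating set of this size?
\end{enumerate}

Our first result answers (Q1) completely.

\begin{introA}
Let $G \subseteq \GL(V)$ be a finite group, $n = \dim V$, $n_0 = \dim V^G$ and $d \geq 1$. If $K[V]^G$ is generated by $e$ elements, then $\alphasep(V^d) \leq e + (d-1)(2n-n_0)$. If $K[V]^G$ is a polynomial ring, then
\[ \alphasep(V^d) = n + (d-1)(2n-n_0). \]
\end{introA}

So the first copy of $V$ costs $n$ equations, and every further copy costs exactly $2n - n_0$. There is no condition on the characteristic. In particular, the formula holds for all finite complex reflection groups.

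The equations that we construct are not all of the form $f(x) - f(y)$. In characteristic two we can bring them into this form, and we obtain a positive answer to (Q2).

\begin{introB}
Assume that $\characteristic(K) = 2$. Let $G \subseteq \GL(V)$ be a finite group, $n = \dim V$ and $n_0 = \dim V^G$, and suppose that $2(d-1)(n-n_0) \geq dn+3$. If $K[V]^G$ is generated by $e$ elements, then $\gammasep(V^d) \leq e + (d-1)(2n-n_0)$. If $K[V]^G$ is a polynomial ring, then
\[ \gammasep(V^d) = n + (d-1)(2n-n_0). \]
\end{introB}

For $V^G = 0$ the numerical condition reads $(d-2)n \geq 3$ and the value is $(2d-1)n$. The order of $G$ may be even, so the theorem covers modular vector invariants such as those of $\GL_n(\F_{2^s})$. For the symmetric group the two theorems give the following.

\begin{introC}
Let $S_n$ act on $V = K^n$ by permutations, and let $n,\, d \geq 2$. Then $\alphasep(V^d) = 2nd-n-d+1$. If $\characteristic(K) = 2$, then
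\[ 2nd-n-d+1 \ \leq\ \gammasep(V^d)\ \leq\ 2nd-n-d+4, \]
and the lower bound is attained whenever $(n-2)(d-2) \geq 5$.
\end{introC}

In characteristics other than two we do not settle (Q2). There we obtain the lower bound for $\gammasep(V^d)$, and Theorem~\ref{TheoremEquations} shows that no better bound can come from the arithmetic rank. Remark~\ref{RemarkWhyTwo} explains where characteristic two enters.

\vspace{0.2cm}

The upper bounds rest on the following idea. Write $V^d = V \oplus W$ with $W = V^{d-1}$, and regard $V^d/G$ as a family over an affine space of dimension $N = \dim W/W^G$. Over the origin, a fixed number $c$ of invariants separates the orbits. We cut the base into $N$ further strata and deform the $c$ resulting equations so that, over each stratum, the unwanted solutions are disconnected from the diagonal. A single further equation per stratum then removes all of them, whatever their dimension.

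Several older ideas are used. Induction over strata of a base is the method of Eisenbud and Evans \cite{EE}. Removing a connected component by one equation goes back at least to Mohan Kumar \cite{MK}. Adding high $p$-th powers to make a map finite without creating ramification is a trick of Abhyankar, developed further by Kedlaya \cite{Ked} and Achinger \cite{Ach}. The passage from equations to invariants is modelled on the embedding theorem of Haefliger \cite{Hae} and Weber \cite{Web} in topology, and our numerical condition corresponds to their metastable range.

\vspace{0.2cm}

The paper has four sections.

Section~\ref{SectionLower} proves the lower bound, for all reflection groups, by exhibiting a cycle in the intersection poset of $\Varsep$.

Section~\ref{SectionLocal} constructs invariants that separate orbits locally over a single stratum.

Section~\ref{SectionEquations} puts the strata together and answers (Q1).

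Section~\ref{SectionInvariants} turns equations into invariants and contains our results on (Q2).

\section{The Separating Variety and a Lower Bound}\label{SectionLower}

Throughout the paper, varieties are reduced, possibly reducible, and identified with their sets of $K$-points. The common zero set of functions $f_i$ is denoted by $\Var(f_1 \upto f_m)$. We put $p = \characteristic(K)$ if this is positive, and $p = 1$ otherwise.

The separating variety is a finite union of linear subspaces. The \emph{intersection poset} of such a union consists of all intersections of one or more of its irreducible components, ordered by inclusion. We use the following consequence of a formula of \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela \cite[Corollary 1.3]{AGZ}. It was introduced into the subject by Dufresne and Jeffries \cite[Theorem 3.3]{DJ}.

\begin{thm}\label{TheoremAGZ}
Let $I \subseteq K[x_1 \upto x_m]$ be the ideal of a finite union of linear subspaces of $K^m$, and let $\Lambda$ be an element of its intersection poset $P$. If the order complex of $\{ \Lambda' \in P \mid \Lambda' \supsetneq \Lambda\}$ has non-zero reduced homology in degree $i$ with coefficients in $K$, then
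\[ H^{\codim \Lambda - i - 1}_I(K[x_1 \upto x_m]) \neq 0. \]
In particular, at least $\codim \Lambda - i - 1$ equations are needed to define $\Var(I)$.
\end{thm}

A \emph{reflection} is an element of $\GL(V)$ whose fixed space is a hyperplane. Transvections are allowed.

\begin{thm}\label{TheoremLower}
Let $G \subseteq \GL(V)$ be a finite group generated by reflections, $n = \dim V$, $n_0 = \dim V^G$ and $d \geq 1$. Then
\[ \gammasep(V^d) \geq \alphasep(V^d) \geq n + (d-1)(2n-n_0). \]
\end{thm}

\begin{proof}
Put $r = n - n_0$. If $r = 0$, the claim is Krull's height theorem, so let $r \geq 1$. For $\sigma \in G$ and a subspace $E \subseteq V$ put
\[ \Lambda(\sigma, E) = \{ (x,\, \sigma x) \mid x \in E^d \}. \]
The intersection poset of $\Varsep$ consists of those $\Lambda(\sigma, E)$ for which $E$ is the fixed space of a subgroup. Its least element is $\Lambda(1, V^G)$, which has codimension $2dn - dn_0$. Let $\Sigma$ be the order complex of the remaining elements. Since $n_0 < \dim E \leq n$ for these, we have $\dim \Sigma \leq r-1$. We will construct a non-zero cycle of degree $r-1$. It cannot be a boundary, so Theorem~\ref{TheoremAGZ} gives
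\[ \alphasep(V^d) \geq 2dn - dn_0 - r = n + (d-1)(2n-n_0). \]

As $G$ is generated by reflections, there are reflecting hyperplanes $E_1 \upto E_r$ with intersection $V^G$. For $\sigma \in G$ and $\pi \in S_r$ let $C(\sigma, \pi)$ be the oriented simplex $(\Lambda_0 \upto \Lambda_{r-1})$ of $\Sigma$ with
\[ \Lambda_0 = \Lambda(\sigma, V), \qquad \Lambda_i = \Lambda(\sigma,\, E_{\pi(1)} \cap \ldots \cap E_{\pi(i)}). \]
These simplices are pairwise distinct, so the chain
\[ \zeta = \sum_{\sigma \in G} \sum_{\pi \in S_r} \det(\sigma) \sgn(\pi)\, C(\sigma, \pi) \]
is non-zero. We compute its boundary. For $i \geq 1$, omitting $\Lambda_i$ gives the same face for $\pi$ and for $\pi \circ (i,\, i+1)$, so these terms cancel in pairs. The face obtained by omitting $\Lambda_0$ depends on $\sigma$ only through the coset $\sigma H$, where $H$ is the pointwise stabilizer of $E_{\pi(1)}$. It therefore suffices to show that $\sum_{\rho \in H} \det(\rho) = 0$. This is clear if $\det$ is a non-trivial character of $H$. Otherwise $H$ contains a transvection. Then the characteristic is positive and divides $|H|$, and the sum is $|H| = 0$.
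\end{proof}

\section{Locally Separating Invariants}\label{SectionLocal}

For a function $f$ on a variety $Y$ we write $\delta f(x,y) = f(x) - f(y)$. The diagonal of $Y \times Y$ is denoted by $\Delta$, and for a morphism $\varphi$ defined on $Y$ we put
\[ R(\varphi) = \{ (x,\,y) \in Y \times Y \mid \varphi(x) = \varphi(y) \}. \]

\begin{definition}
The morphism $\varphi$ is called \emph{locally injective} if $R(\varphi) \setminus \Delta$ is closed in $Y \times Y$.
\end{definition}

In this section and the next we work in a setting that is slightly more general than that of vector invariants. Let $V$ and $W$ be representations of a finite group $G$, and let $e$ be an integer such that
\begin{equation}\label{Hypothesis}
\text{for every $w \in W$ the algebra $K[V]^{G_w}$ is generated by at most $e$ elements.}
\end{equation}
Here $G_w$ is the stabilizer of $w$. By the graded Nakayama lemma the generators can be chosen homogeneous. We put
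\begin{gather*}
X = V \oplus W, \qquad Y = X/G, \qquad L = W^G, \qquad \Wb = W/L, \\
l = \dim L, \qquad N = \dim \Wb, \qquad c = l + e.
\end{gather*}
The image of $w \in W$ in $\Wb$ is written $\overline w$.

Choose a homogeneous system of parameters $\theta = (\theta_1 \upto \theta_N)$ of $K[\Wb]^G$. It is a finite surjective morphism $\Wb \to \A^N$, and we also regard it as a morphism on $W$, $X$ and $Y$. We let $K^*$ act on $\A^N$ with the weights $\deg \theta_i$, and we call a non-empty closed $K^*$-stable subset a \emph{cone}. For a locally closed subset $T \subseteq \A^N$ we denote its reduced preimages by $\Wb_T$, $W_T$, $X_T$ and $Y_T$.

The next lemma is well known.

\begin{lem}\label{LemmaExtension}
Let $Z \subseteq X$ be closed and $G$-stable, and let $u \in K[Z]^G$. There is a power $q$ of $p$ such that $u^q$ extends to an element of $K[X]^G$. If $Z$ is a linear subspace and $u$ is homogeneous, the extension can be chosen homogeneous.
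\end{lem}

\begin{proof}
Let $q$ be the largest power of $p$ dividing $|G|$, and let $\widetilde u \in K[X]$ extend $u$. The $q$-th elementary symmetric function of the $\sigma \widetilde u$ with $\sigma \in G$ is invariant and restricts to $\binom{|G|}{q} u^q$. The binomial coefficient is non-zero in $K$.
\end{proof}

\begin{prop}\label{PropositionLocal}
Let $T \subseteq \A^N$ be a cone of dimension $j \geq 1$. There are a homogeneous $h \in K[\A^N]$ of positive degree with $\dim (T \cap \Var(h)) = j-1$, and invariants $u_1 \upto u_c \in K[X]^G$ divisible by $h$, such that $(\theta,\, u_1 \upto u_c)$ is locally injective on $Y_{T \setminus \Var(h)}$.
\end{prop}

\begin{proof}
Start with any homogeneous $h$ of positive degree that vanishes on no $j$-dimensional component of $T$, and put $U = T \setminus \Var(h)$. By graded prime avoidance, we can remove from $U$ any $K^*$-stable constructible set of dimension less than $j$ by multiplying $h$ with another polynomial of the same kind. We call this \emph{shrinking} $U$.

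\emph{Step 1: Preparations.}
The variety $\{(s,s') \in \Wb_T \times \Wb_T \mid \theta(s) = \theta(s')\}$ and the variety $\Wb_T$ are finite over $T$. After shrinking, the parts of both that lie over $U$ are disjoint unions of irreducible varieties of dimension $j$. The graph of an element of $G$ on a component of $\Wb_U$ is then a connected component of the first one. Hence
\[ B = \{ (s,\,s') \in \Wb_U \times \Wb_U \mid \theta(s) = \theta(s'),\ s' \notin Gs \} \]
is closed in $\Wb_U \times \Wb_U$.

Let $S$ be a component of $\Wb_U$, and let $W_S \cong S \times L$ be its preimage in $W$. Let $D \subseteq G$ be the stabilizer of the set $S$, and let $I$ and $H$ be the kernels of the actions of $D$ on $S$ and on $W_S$. An element $\sigma \in I$ acts on $W_S$ by $w \mapsto w + \tau_\sigma(\overline w)$, where $\tau_\sigma \colon S \to L$ is homogeneous of degree one. So $I/H$ is a $p$-group, which is trivial in characteristic zero. After shrinking, no element of $D \setminus I$ has a fixed point on $S$, and $\tau_\sigma$ has no zero for $\sigma \in I \setminus H$. Then $D/I$ acts freely on $S$, the group $D/H$ acts freely on $W_S$, and $H = G_w$ for all $w \in W_S$.

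Because the action is free, the image of the trace map is an ideal of $K[W_S]^D$ without zeros. So there is a function $\chi \in K[W_S]$ with
\[ \sum_{\sigma \in D/H} \sigma \chi = 1. \]
In characteristic zero we take $\chi$ to be constant.

\emph{Step 2: The functions $u_1 \upto u_l$.}
Let $z_1 \upto z_l$ be linear forms on $W$ that restrict to a basis of $L^*$. Each $\sigma z_i - z_i$ is a linear form on $\Wb$. Define $D$-invariant functions on $W_S$ by
\[ u_i = \sum_{\sigma \in D/H} \sigma(\chi^p z_i) = z_i + \sum_{\sigma \in D/H} (\sigma \chi)^p\, (\sigma z_i - z_i). \]
In $K[W_S] = K[S][z_1 \upto z_l]$ the matrix $(\partial u_i / \partial z_k)$ is the identity matrix. Hence
\begin{equation}\label{EtaleMap}
W_S \to S \times \A^l, \quad w \mapsto (\overline w,\, u_1(w) \upto u_l(w)), \quad \text{is \'etale.}
\end{equation}

\emph{Step 3: The functions $u_{l+1} \upto u_c$.}
Let $A = K[V]^H$, let $A_+$ be its homogeneous maximal ideal, and let $M = A_+/A_+^2$. This is a graded $D/H$-module of dimension at most $e$, by (\ref{Hypothesis}). Choose a composition series of $M$ by graded submodules $M_k$, and consider a factor $M' = M_k/M_{k-1}$. It is concentrated in one degree $t$, and the normal $p$-subgroup $I/H$ acts trivially on it.

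Since $D/I$ acts freely on $S$, the $D$-invariant elements of $K[S] \otimes M'$ take every value in $M'$ at a given point of $S$. So there are $D$-invariant elements, homogeneous for the grading of $K[S]$, that form a basis of $M'$ at this point. Their determinant is a non-zero homogeneous function. After shrinking they form a basis at every point of $S$.

Lift each of these elements first to $K[S] \otimes M_k$ and then to an element $y \in K[S] \otimes A_t$. The function
\[ \sum_{\sigma \in D/H} \sigma(\chi y) \in K[W_S] \otimes A_t \]
is $D$-invariant. Its class lies in $K[W_S] \otimes M_k$, and it has the same image as $y$ in $K[W_S] \otimes M'$. We do this for all composition factors and add zeros if necessary. The result is a list $u_{l+1} \upto u_c$ of $D$-invariant functions on $V \times W_S$ whose classes span $M$ at every point of $W_S$. Thus
\begin{equation}\label{FibreGenerators}
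u_{l+1}(\,\cdot\,, w) \upto u_c(\,\cdot\,, w) \ \text{ generate } K[V]^{G_w} \text{ for every } w \in W_S.
\end{equation}

\emph{Step 4: Local injectivity.}
We carry out Steps 1 to 3 for one component $S$ in each $G$-orbit, and transport the functions to the other components by $G$. This gives $G$-invariant regular functions $u_1 \upto u_c$ on $X_U$. Consider
\[ P_0 = \{ (w,\,w') \in W_U \times W_U \mid \overline w = \overline{w}',\ u_i(w) = u_i(w') \text{ for } i \leq l \}. \]
By (\ref{EtaleMap}) the first projection $P_0 \to W_U$ is \'etale. Over a component $W_S$, the pairs in $P_0$ with $w' \in Gw$ make up the graphs of the elements of $I$. These are sections of an \'etale morphism, so they are open. Hence $P_1 = \{ (w,w') \in P_0 \mid w' \notin Gw\}$ is closed.

Now let $x = (v,w)$ and $x' = (v',w')$ be points of $X_U$ at which $\theta$ and all $u_i$ agree. By (\ref{FibreGenerators}), we have $x' \notin Gx$ if and only if $w' \notin Gw$. This holds if and only if $(\overline w, \overline{w}') \in B$ or $(w, \sigma w') \in P_1$ for some $\sigma \in G$, which is a closed condition. Since $X_U \times X_U \to Y_U \times Y_U$ is finite and surjective, $(\theta, u_1 \upto u_c)$ is locally injective on $Y_U$.

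Finally, the fibres of this morphism do not change if we multiply some $u_i$ by $h$ or raise it to the $p$-th power. After multiplication by a high power of $h$, each $u_i$ extends by zero to a regular $G$-invariant function on $X_T$. We extend a power of it to $X$ by Lemma~\ref{LemmaExtension} and multiply once more by $h$.
\end{proof}

\section{Minimal Number of Equations}\label{SectionEquations}

We keep the notation of Section~\ref{SectionLocal}. Starting from $T_N = \A^N$ and applying Proposition~\ref{PropositionLocal} repeatedly, we obtain cones
\[ \A^N = T_N \supset T_{N-1} \supset \ldots \supset T_0 = \{0\}, \qquad T_{j-1} = T_j \cap \Var(h_j), \]
together with $c$-tuples of invariants $u^{(j)}$ for $j = 1 \upto N$. The tuple $u^{(j)}$ vanishes over $T_{j-1}$, and $(\theta, u^{(j)})$ is locally injective over the stratum $U_j = T_j \setminus T_{j-1}$.

Over the origin we have $X_{T_0} = V \oplus L$. By (\ref{Hypothesis}) for $w = 0$, the invariant ring of this representation has at most $c$ homogeneous generators of positive degree. We extend powers of them to homogeneous invariants on $X$ by Lemma~\ref{LemmaExtension} and add zeros if necessary. This gives a $c$-tuple $u^{(0)}$ that is injective on $Y_{T_0}$. In particular, the origin is the only common zero of $\theta$ and $u^{(0)}$ in $X$.

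The following lemma allows us to merge all these tuples into a single one.

\begin{lem}\label{LemmaPerturbation}
Let $Z$ be an affine variety and $a_1 \upto a_c \in K[Z]$. Let $Z_0$ be an open and closed subset of $\Var(a_1 \upto a_c)$, and let $b_1 \upto b_c \in K[Z]$ vanish on $Z_0$. Then for all sufficiently large $t$, the set $Z_0$ is open and closed in $\Var(a_1 + b_1^t \upto a_c + b_c^t)$.
\end{lem}

\begin{proof}
Let $J = (a_1 \upto a_c)$ and $J' = (a_1 + b_1^t \upto a_c + b_c^t)$. Choose $g \in K[Z]$ equal to $1$ on $Z_0$ and to $0$ on $\Var(J) \setminus Z_0$. By the Nullstellensatz, $(g b_i)^t \in J^2$ for all $i$ and all large $t$. In the local ring at a point of $Z_0$ we therefore have $J = J' + J^2$, and hence $J = J'$ by Nakayama's lemma. So $\Var(J')$ coincides with $Z_0$ near every point of $Z_0$.
\end{proof}

For $R \subseteq R(\theta) \subseteq Y \times Y$ and $T \subseteq \A^N$ we write $R_T$ for the part of $R$ that lies over $T$.

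\begin{prop}\label{PropositionGlobal}
There are functions $b_1 \upto b_c$ and $a_1 \upto a_N$ in $K[Y \times Y]$, all vanishing on $\Delta$, such that $R = R(\theta) \cap \Var(b_1 \upto b_c)$ has the following properties.
\begin{enumerate}[(a)]
\item $R_{T_0} \subseteq \Delta$.
\item For $j = 1 \upto N$ the function $a_j$ has no zero on $R_{U_j} \setminus \Delta$.
\item If $\characteristic(K) > 0$, then $R = R(\varphi)$ for a finite morphism $\varphi \colon Y \to \A^{N+c}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i = 1 \upto c$ define recursively
\[ b_i^{(0)} = \delta u_i^{(0)}, \qquad b_i^{(j)} = \delta u_i^{(j)} + \bigl(b_i^{(j-1)}\bigr)^{t_j} \quad (j = 1 \upto N), \]
and put $b_i = b_i^{(N)}$. To choose $t_j$, apply Lemma~\ref{LemmaPerturbation} to the affine variety $R(\theta)_{U_j}$, to the functions $\delta u_i^{(j)}$ and $b_i^{(j-1)}$, and to $Z_0 = \Delta_{U_j}$. It shows that for large $t_j$ the diagonal is open and closed in the zero set of $b^{(j)}$ on $R(\theta)_{U_j}$.

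The tuples $u^{(k)}$ with $k > j$ vanish over $T_j$. So over $T_j$ the function $b_i$ is a power of $b_i^{(j)}$. For $j = 0$ this gives (a). For $j \geq 1$ it shows that $R_{U_j} \setminus \Delta$ is closed in $R_{U_j}$.

To construct $a_j$, consider the affine variety $Z = \Delta \cup R_{T_j}$. Its principal open subset $\{h_j \neq 0\}$ is the disjoint union of the two closed subsets $\Delta \cap \{h_j \neq 0\}$ and $R_{U_j} \setminus \Delta$. The function that is $0$ on the first and $1$ on the second is regular. After multiplication by a high power of $h_j$ it extends by zero to a regular function on $Z$. Any extension $a_j$ of this function to $Y \times Y$ vanishes on $\Delta$ and satisfies (b).

In positive characteristic we take the $t_j$ to be powers of $p$. Then $b_i^{(j)} = \delta F_i^{(j)}$, where
\[ F_i^{(0)} = u_i^{(0)}, \qquad F_i^{(j)} = u_i^{(j)} + \bigl(F_i^{(j-1)}\bigr)^{t_j}. \]
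So $R = R(\varphi)$ for $\varphi = (\theta, F^{(N)})$. If the $t_j$ are large enough, the form of highest degree of $F_i^{(N)}$ is a power of $u_i^{(0)}$ whenever $u_i^{(0)} \neq 0$. Then the forms of highest degree of the components of $\varphi$ have the origin as their only common zero in $X$. Hence $K[X]$, and with it $K[Y]$, is a finite module over $K[\varphi]$.
\end{proof}

\begin{cor}\label{CorollaryGeneralEquations}
Under the assumption (\ref{Hypothesis}), the diagonal of $Y \times Y$ is the zero set of $e + 2 \dim W - \dim W^G$ functions. In particular,
\[ \alphasep(V \oplus W) \leq e + 2 \dim W - \dim W^G. \]
\end{cor}

\begin{proof}
Take the $\delta \theta_j$, the $b_i$ and the $a_j$. Their number is $2N + c = e + 2\dim W - l$. The preimage of $\Delta$ in $X \times X$ is $\Varsep$.
\end{proof}

For vector invariants, the assumption (\ref{Hypothesis}) follows from a theorem of Kemper \cite[Theorem A]{Kem}. We recall the argument.

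\begin{lem}\label{LemmaKemper}
If $K[V]^G$ is generated by $e$ elements, then (\ref{Hypothesis}) holds for $W = V^{d-1}$.
\end{lem}

\begin{proof}
The stabilizer $H$ of $w \in V^{d-1}$ is the stabilizer of a general linear combination $v$ of the components of $w$. The morphism $V/H \to V/G$ is \'etale at the image of $v$, so $V/H$ has embedding dimension at most $e$ at this point. Translation by $v$ commutes with $H$, so the same is true at the origin. The embedding dimension at the origin is the minimal number of generators of the graded algebra $K[V]^H$.
\end{proof}

We can now answer (Q1).

\begin{thm}\label{TheoremEquations}
Let $G \subseteq \GL(V)$ be a finite group, $n = \dim V$, $n_0 = \dim V^G$ and $d \geq 1$. If $K[V]^G$ is generated by $e$ elements, then $\alphasep(V^d) \leq e + (d-1)(2n-n_0)$. If $K[V]^G$ is a polynomial ring, then
\[ \alphasep(V^d) = n + (d-1)(2n-n_0). \]
\end{thm}

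\begin{proof}
The inequality follows from Corollary~\ref{CorollaryGeneralEquations} and Lemma~\ref{LemmaKemper}. If $K[V]^G$ is a polynomial ring, we can take $e = n$. Moreover $G$ is then generated by reflections, by Serre's theorem \cite{Ser}, and Theorem~\ref{TheoremLower} gives the opposite inequality.
\end{proof}

\begin{remark}
In the polynomial case the proof shows that the same number is the cohomological dimension of the ideal of $\Varsep$, and that the equations can be chosen invariant under $G \times G$.
\end{remark}

\section{Minimal Number of Separating Invariants}\label{SectionInvariants}

In this section $K$ has characteristic $p > 0$. Until the end of the proof of Proposition~\ref{PropositionConversion}, $Y$ is an arbitrary affine variety and $\varphi \colon Y \to \A^s$ is a finite morphism.

Let $Z \subseteq R(\varphi)$ be a closed subvariety that is an equivalence relation on the points of $Y$. We call $a \in K[Z]$ a \emph{cocycle} if $a(x,y) + a(y,z) = a(x,z)$ whenever $x$, $y$ and $z$ are equivalent. Every $\delta F$ with $F \in K[Y]$ restricts to a cocycle. The next lemma is close to results of Koll\'ar \cite{Kol} on finite equivalence relations and of Bhatt and Scholze \cite{BS} on descent for perfect schemes. We give a direct proof.

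\begin{lem}\label{LemmaCocycle}
Let $Z \subseteq R(\varphi)$ be a closed equivalence relation.
\begin{enumerate}[(a)]
\item For every cocycle $a$ there are a power $q$ of $p$ and $F \in K[Y]$ with $a^q = \delta F$ on $Z$.
\item The algebra $K[Y]^Z = \{ F \in K[Y] \mid \delta F = 0 \text{ on } Z \}$ is finitely generated, and it separates the equivalence classes.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C = K[\A^s]$. Then $K[Z]$ is a finite $C$-module, and the cocycles form a submodule $\mathcal Z$ that is stable under $p$-th powers. The cocycles that satisfy the conclusion of (a) form a submodule $\mathcal N \subseteq \mathcal Z$.

(a) We use Noetherian induction on the closed set $T = \varphi(Y)$, which we may assume to be non-empty. We first claim that
\begin{equation}\label{Annihilator}
h \mathcal Z \subseteq \mathcal N \quad \text{for some $h \in C$ that does not vanish identically on $T$.}
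\end{equation}
Fix an irreducible component $T'$ of $T$. Let $\kappa$ be its function field and $\kappa'$ the perfect closure of $\kappa$, and let $a \in \mathcal Z$. Consider the $\kappa'$-linear map
\[ \delta \colon (K[Y] \otimes_C \kappa')_{\mathrm{red}} \to (K[Z] \otimes_C \kappa')_{\mathrm{red}}. \]
Both algebras are finite \'etale over $\kappa'$. Over an algebraic closure they become the algebras of functions on a finite set and on an equivalence relation on this set, and $a$ remains a cocycle. There $a$ lies in the image of $\delta$, as one sees by choosing a base point in each class. By linear algebra, $a$ lies in the image of $\delta$ already over $\kappa'$. Raising to a high power $q$ of $p$ removes both the inseparable coefficients and the nilpotent error. We obtain $h_1 a^q = \delta F$ in $K[Z] \otimes_C \kappa$, with $F \in K[Y]$ and with $h_1 \in C$ non-zero on $T'$. Hence $h_2 (h_1 a^q - \delta F) = 0$ on $Z$, for some $h_2 \in C$ that is non-zero on $T'$ and vanishes on the other components of $T$. Thus
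\[ (h_1 h_2 a)^q = \delta(h_1^{q-1} h_2^q F), \]
and $h_1 h_2 a \in \mathcal N$. Since $\mathcal Z$ is finitely generated, (\ref{Annihilator}) follows.

Now let $a$ be any cocycle. By induction, (a) holds over $T \cap \Var(h)$. So after replacing $a$ by a suitable $a^q - \delta F$, we may assume that $a$ vanishes where $h$ does. Then $a^{q'} = h^2 a'$ for some power $q'$ of $p$ and some $a' \in K[Z]$. The function $h a'$ is a cocycle, because it equals $a^{q'}/h$ where $h \neq 0$ and vanishes elsewhere. By (\ref{Annihilator}) we get $a^{q'} \in \mathcal N$, and so $a \in \mathcal N$.

(b) The algebra $K[Y]^Z$ is a finite $C$-module, so it is finitely generated. Let $x$ and $y$ be inequivalent points. If $\varphi(x) \neq \varphi(y)$, they are separated by $C$. Otherwise let $\mmax \subseteq C$ be the maximal ideal of their common image. Choose $f \in K[Y]$ equal to $1$ on the class of $x$ and to $0$ on the rest of the finite fibre. Then $\delta f$ lies in the radical of $\mmax K[Z]$. By the Artin--Rees lemma, $(\delta f)^q \in \mmax \mathcal Z$ for a large power $q$ of $p$. By (a), after enlarging $q$ we have $\delta (f^q) = \sum_i g_i\, \delta F_i$ on $Z$, with $g_i \in \mmax$ and $F_i \in K[Y]$. So $f^q - \sum_i g_i F_i$ lies in $K[Y]^Z$, and it takes the values $1$ at $x$ and $0$ at $y$.
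\end{proof}

A function $a$ on $R(\varphi)$ is called \emph{alternating} if it vanishes on $\Delta$ and satisfies $a(y,x) = -a(x,y)$. On an equivalence relation whose classes have at most two elements, every alternating function is a cocycle. This lets us replace alternating equations, one at a time, by equations of the form $\delta F$.

\begin{prop}\label{PropositionConversion}
Suppose that there are alternating functions $a_1 \upto a_k$ on $R(\varphi)$ with common zero set $\Delta$, and that $2k \geq \dim Y + 3$. Then there are $F_1 \upto F_k \in K[Y]$ such that $(\varphi, F_1 \upto F_k)$ is injective.
\end{prop}

\begin{proof}
Let $\Theta(\varphi) \subseteq Y^3$ be the locally closed set of triples of pairwise distinct points with the same image under $\varphi$. Since $\varphi$ is finite, $\dim \Theta(\varphi) \leq \dim Y$. We use induction on $k \geq 1$, with the numerical hypothesis replaced by the weaker one
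\begin{equation}\label{TripleBound}
\dim \Theta(\varphi) < 2(k-1).
\end{equation}
Here the empty set has dimension $-\infty$. We use the following dimension count twice. Suppose that a closed subset of $\Theta(\varphi) \times \A^M$ has codimension at least $r$ in every fibre over $\Theta(\varphi)$. Then its fibre over a general point of $\A^M$ has dimension at most $\dim \Theta(\varphi) - r$, and it is empty if this number is negative.

Let $\Omega$ be the vector space spanned by $1$ and the functions $f(x) + f(y)$, where $f$ runs through a finite set of generators of $K[Y]$. For $g_2 \upto g_k \in \Omega$ put
\[ a_j' = a_j + g_j a_1 \quad (j = 2 \upto k), \qquad Z = \Var(a_2' \upto a_k') \subseteq R(\varphi). \]
The $a_j'$ are alternating, so $Z$ is symmetric and contains $\Delta$. Moreover $a_1$ has no zero on $Z \setminus \Delta$.

Fix $(x,y,z) \in \Theta(\varphi)$ and consider the condition that both $(x,y)$ and $(x,z)$ lie in $Z$. It cannot hold if $a_1$ vanishes at one of these pairs. Otherwise it prescribes the values $g_j(x,y)$ and $g_j(x,z)$ for all $j$. Since $y \neq z$, these are $2(k-1)$ independent affine linear conditions on $(g_2 \upto g_k)$. By (\ref{TripleBound}), for a general choice of the $g_j$ no triple satisfies the condition. Then $Z$ is an equivalence relation whose classes have at most two elements, and $a_1$ is a cocycle on it.

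By Lemma~\ref{LemmaCocycle}(a) there is $F \in K[Y]$ with $\delta F = a_1^q$ on $Z$. Let $\Psi$ be the space of polynomials of degree at most two in a finite set of generators of $K[Y]^Z$. For $\psi \in \Psi$ the morphism $\varphi' = (\varphi,\, F + \psi)$ is finite, and
\begin{equation}\label{NewRelation}
R(\varphi') \cap Z = \Delta.
\end{equation}
If $k = 1$, then $Z = R(\varphi)$, so $\varphi'$ is injective and we are done.

Let $k \geq 2$. By (\ref{NewRelation}), the $k-1$ alternating functions $a_j'$ have common zero set $\Delta$ on $R(\varphi')$. It remains to choose $\psi$ so that (\ref{TripleBound}) holds for $\varphi'$ and $k-1$. A triple in $\Theta(\varphi)$ with two $Z$-equivalent entries does not lie in $\Theta(\varphi')$, by (\ref{NewRelation}). For any other triple, Lemma~\ref{LemmaCocycle}(b) shows that the evaluation map $\Psi \to K^3$ is surjective. So the condition that the triple lies in $\Theta(\varphi')$ has codimension two in $\Psi$. For general $\psi$ we obtain
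\[ \dim \Theta(\varphi') \leq \dim \Theta(\varphi) - 2 < 2(k-2), \]
and the induction hypothesis applies to $\varphi'$.
\end{proof}

We return to the setting of Section~\ref{SectionLocal}.

\begin{prop}\label{PropositionGeneralSeparating}
Assume that $\characteristic(K) = 2$ and that $X = V \oplus W$ satisfies (\ref{Hypothesis}). Then
\[ \gammasep(X) \leq e + \dim W + \max \left\{ \dim W - \dim W^G,\ \left\lceil \frac{\dim X + 3}{2} \right\rceil \right\}. \]
\end{prop}

\begin{proof}
Let $Y = X/G$, and take the finite morphism $\varphi \colon Y \to \A^{N+c}$ and the functions $a_1 \upto a_N$ from Proposition~\ref{PropositionGlobal}. Note that $N + c = e + \dim W$ and $N = \dim W - \dim W^G$. The function
\[ \widetilde a_j(x,y) = a_j(x,y)\, a_j(y,x) \]
is symmetric and vanishes on $\Delta$. Since the characteristic is two, it is alternating. It has no zero on the symmetric set $R(\varphi)_{U_j} \setminus \Delta$. So $\Delta$ is the common zero set of $\widetilde a_1 \upto \widetilde a_N$ on $R(\varphi)$.

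Let $k$ be the maximum in the statement, and fill up the list with $k - N$ zeros. Proposition~\ref{PropositionConversion} gives an injective morphism $Y \to \A^{N+c+k}$. Its components form a separating set.
\end{proof}

This gives our answer to (Q2).

\begin{thm}\label{TheoremSeparating}
Assume that $\characteristic(K) = 2$. Let $G \subseteq \GL(V)$ be a finite group, $n = \dim V$ and $n_0 = \dim V^G$, and suppose that $2(d-1)(n-n_0) \geq dn+3$. If $K[V]^G$ is generated by $e$ elements, then $\gammasep(V^d) \leq e + (d-1)(2n-n_0)$. If $K[V]^G$ is a polynomial ring, then
\[ \gammasep(V^d) = n + (d-1)(2n-n_0). \]
\end{thm}

\begin{proof}
By Lemma~\ref{LemmaKemper} we can apply Proposition~\ref{PropositionGeneralSeparating} with $W = V^{d-1}$. By assumption the maximum is $(d-1)(n-n_0)$, and the inequality follows. In the polynomial case we take $e = n$, and the lower bound is given by Theorem~\ref{TheoremEquations}.
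\end{proof}

\begin{cor}\label{CorollaryMultisymmetric}
Let $S_n$ act on $V = K^n$ by permutations, and let $n,\, d \geq 2$. Then $\alphasep(V^d) = 2nd-n-d+1$. If $\characteristic(K) = 2$, then
\[ 2nd-n-d+1 \ \leq\ \gammasep(V^d)\ \leq\ 2nd-n-d+4, \]
and the lower bound is attained whenever $(n-2)(d-2) \geq 5$.
\end{cor}

\begin{proof}
The symmetric polynomials form a polynomial ring, and $n_0 = 1$. So the first claim is Theorem~\ref{TheoremEquations}. For the second we use the identity
\[ (dn+3) - 2(d-1)(n-1) = 5 - (n-2)(d-2). \]
It shows that the bound of Proposition~\ref{PropositionGeneralSeparating} exceeds $2nd-n-d+1$ by
\[ \max\left\{0,\ \left\lceil \frac{5 - (n-2)(d-2)}{2} \right\rceil \right\} \leq 3. \qedhere \]
\end{proof}

\begin{example}
Let $\characteristic(K) = 2$ and consider multisets of seven points in $K^3$. The bounds quoted in the introduction are $23 \leq \gammasep \leq 43$. By Corollary~\ref{CorollaryMultisymmetric} the value is $33$. For $n$ points in the plane, the interval from $2n+1$ to $4n+1$ shrinks to $3n - 1 \leq \gammasep \leq 3n+2$. \hfill$\triangleleft$
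\end{example}

\begin{example}
Let $\characteristic(K) = 2$, let $q$ be a power of two, and let $G = \GL_n(\F_q)$ act on $V = K^n$, where $n \geq 2$. The orbits on $V^d$ correspond to the $\F_q$-subspaces of $K^d$ of dimension at most $n$. The ring $K[V]^G$ is the polynomial ring in the Dickson invariants, and $V^G = 0$. So for $(d-2)n \geq 3$ exactly $(2d-1)n$ invariants are needed to tell these subspaces apart. The number does not depend on $q$. \hfill$\triangleleft$
\end{example}

\begin{remark}\label{RemarkWhyTwo}
Propositions~\ref{PropositionGlobal} and~\ref{PropositionConversion} hold in every positive characteristic. Characteristic two is used only once, to see that the symmetric functions $\widetilde a_j$ are alternating. In odd characteristic it would suffice to find $N$ alternating functions with common zero set $\Delta$ on $R(\varphi)$. Our construction does not provide them. In characteristic zero one would also need a substitute for the Frobenius map in Proposition~\ref{PropositionGlobal}(c) and Lemma~\ref{LemmaCocycle}.
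\end{remark}

We expect that neither the characteristic nor the numerical condition matters for the symmetric group.

\begin{conj}
For all $n,\, d \geq 1$ and in every characteristic, the multisets of $n$ points in $K^d$ can be separated by $2nd-n-d+1$ multisymmetric polynomials.
\end{conj}

\begin{thebibliography}{99}

\bibitem{Ach} P.~Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017), 453--499.

\bibitem{AGZ} J.~\`Alvarez Montaner, R.~Garc\'ia L\'opez and S.~Zarzuela Armengou, \emph{Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. \textbf{174} (2003), 35--56.

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem{DK} H.~Derksen and G.~Kemper, \emph{Computational Invariant Theory}, Encyclopaedia of Mathematical Sciences 130, Springer, Berlin, 2002.

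\bibitem{Dom} M.~Domokos, \emph{Typical separating invariants}, Transform. Groups \textbf{12} (2007), 49--63.

\bibitem{DKW} J.~Draisma, G.~Kemper and D.~Wehlau, \emph{Polarization of separating invariants}, Canad. J. Math. \textbf{60} (2008), 556--571.

\bibitem{DufThesis} E.~Dufresne, \emph{Separating Invariants}, Ph.D. thesis, Queen's University, Kingston, 2008.

\bibitem{Duf} E.~Dufresne, \emph{Separating invariants and finite reflection groups}, Adv. Math. \textbf{221} (2009), 1979--1989.

\bibitem{DJ} E.~Dufresne and J.~Jeffries, \emph{Separating invariants and local cohomology}, Adv. Math. \textbf{270} (2015), 565--581; arXiv:1309.6012.

\bibitem{EE} D.~Eisenbud and E.~G.~Evans, \emph{Every algebraic set in $n$-space is the intersection of $n$ hypersurfaces}, Invent. Math. \textbf{19} (1973), 107--112.

\bibitem{Hae} A.~Haefliger, \emph{Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. \textbf{37} (1962/63), 155--176.

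\bibitem{Ked} K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem{Kem} G.~Kemper, \emph{Loci in quotients by finite groups, pointwise stabilizers and the Buchsbaum property}, J. Reine Angew. Math. \textbf{547} (2002), 69--96.

\bibitem{Kol} J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, in: Current Developments in Algebraic Geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012, 227--256.

\bibitem{LR} A.~Lopatin and F.~Reimers, \emph{Separating invariants for multisymmetric polynomials}, Proc. Amer. Math. Soc. \textbf{149} (2021), 497--508; arXiv:1911.04850.

\bibitem{MK} N.~Mohan Kumar, \emph{Complete intersections}, J. Math. Kyoto Univ. \textbf{17} (1977), 533--538.

\bibitem{Rei} F.~Reimers, \emph{Separating invariants of finite groups}, J. Algebra \textbf{507} (2018), 19--46; arXiv:1704.04080.

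\bibitem{Rei2} F.~Reimers, \emph{Separating invariants for two copies of the natural $S_n$-action}, Comm. Algebra \textbf{48} (2020), 1584--1590; arXiv:1905.13608.

\bibitem{Ser} J.-P.~Serre, \emph{Groupes finis d'automorphismes d'anneaux locaux r\'eguliers}, Colloque d'Alg\`ebre (Paris, 1967), Exp.~8, Secr\'etariat math\'ematique, Paris, 1968.

\bibitem{Web} C.~Weber, \emph{Plongements de poly\`edres dans le domaine m\'etastable}, Comment. Math. Helv. \textbf{42} (1967), 1--27.

\end{thebibliography}

\end{document}
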